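# Ising Spin Glass on Diamond Lattices: Sharp Transition and Exact Singularity Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local Edwards–Anderson order parameter of the Ising spin glass is studied rigorously on diamond hierarchical lattices of dimension $d\ge3$. The couplings may have any bounded, symmetric, unimodal density of finite variance, including the Gaussian, Uniform and Exponential ones. The renormalization flow is shown to have a single critical temperature $T_c$. At every $T<T_c$ the singularity spectrum of one sample is almost surely the straight segment $F(\alpha)=(3-\alpha)/2$, $1\le\alpha\le3$, whatever the temperature, dimension and distribution. Averaging the profile over $\ell$ samples reduces its width to $2/\ell$. At $T_c$, in contrast, the positive moments require infinitely many Hölder exponents, and these survive the full disorder average. Above $T_c$ the positive moments give only the point $(0,0)$. The proofs use no computation.

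## I. Introduction

The Migdal–Kadanoff renormalization group has been applied to short-range spin glasses since the work of Southern and Young [1]. It is exact on diamond hierarchical lattices [2], where local magnetizations also obey an exact recursion. With this recursion Morgado, Coutinho and Curado [3] found that the magnetization profile of the ferromagnet is multifractal at its critical point.

Nogueira *et al.* [4] extended the recursion to spin glasses and computed the spectrum $F(\alpha)$ of the local Edwards–Anderson (EA) order parameter for $d=3$ and up to sixteen generations. They found a broad spectrum at and below $T_c$, nearly independent of the coupling distribution. They proposed that it is universal, and read its persistence below $T_c$ as evidence that the whole ordered phase is critical. For other observables, the scaling theory of Thill and Hilhorst [5] gives multifractality at $T_c$ and trivial scaling in the ordered phase. Monthus and Garel [6] argued that the local order parameter should be multifractal at any random critical point. Multifractal correlations have also been seen in off-equilibrium simulations of spin glasses [7].

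The rigorous literature concerns mainly the existence of order. Collet and Eckmann [8] obtained low-temperature order and a critical fixed point for a very large number of branches. Recently Pei [9] proved low-temperature order for four or more branches. For standard Gaussian couplings in $d=3$, a computer-assisted argument in [9] shows that the effective coupling diverges for $T\le6/7$, while the numerical estimate of $T_c$ is $0.88$. To our knowledge, an intermediate phase has not been excluded, order has not been proved up to the transition, and the spectrum of [4] has not been determined at any temperature.

Here we prove that the transition is sharp and find the spectrum exactly in the entire ordered phase. It is universal there, as proposed in [4]. However, it is linear, and its width comes from sites whose magnetization is accidentally close to zero. We also prove that multifractality of the positive moments occurs at $T_c$ and at no other temperature.

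Section II introduces the model and establishes the sharp transition. Section III derives bounds on the local magnetizations. Section IV gives the spectra below, at and above $T_c$. Section V summarizes the results and states what remains open.

## II. The model and its renormalization-group flow

A block of level $0$ is one bond between two roots. A block of level $n+1$ consists of $p$ parallel branches between two roots, each made of two blocks of level $n$ in series. The lattice is a block of level $N$, of dimension $d=1+\log_2p$. We take $p\ge4$ and

$$-\beta\mathcal H=\beta\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j,\qquad \beta=1/T,$$

with both root spins fixed to $+1$. The $J_{ij}$ are independent and have a common density that is bounded, even, nonincreasing on $(0,\infty)$ and of finite variance. Constants $c,C>0$ may change from line to line and depend on the parameters, but never on a level, a site or $N$.

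The effective coupling $K_n$ of a block of level $n$ satisfies $K_0=\beta J$ and, in law, $K_{n+1}=\mathcal RK_n$, where

$$\mathcal RX=\sum_{l=1}^p g(X_l,X_l'),\qquad g(x,y)=\tanh^{-1}(\tanh x\tanh y).\tag{1}$$

Here the $X_l,X'_l$ are independent copies of $X$. We write $B_n$ for the sum of $p-1$ of the terms of $\mathcal RK_n$, and $V_n=\mathbb EK_n^2$.

The function $g$ is odd in each variable. For $x,y>0$ it is increasing and concave in each, has slopes at most $1$, and equals $\frac12\int_{|x-y|}^{x+y}\tanh t\,dt$. It follows that

$$\min(x,y)-1<g(x,y)\le\min(x,y,xy),\qquad g(\lambda x,\lambda y)>\lambda g(x,y)\quad(\lambda>1).\tag{2}$$

For symmetric $X$ put

$$P_X(x)=\mathbb P(|X|\le x),\qquad \rho(X)=\sup_{x>0}\frac{P_X(x)}{2x}.$$

For the unimodal laws below, $\rho$ is the supremum of the density.

**Theorem 1.** *There is a $T_c\in(0,\infty)$ with the following properties.*

*(a) For $T<T_c$, $\rho(K_n)\le C(0.97)^n$.*

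*(b) For $T=T_c$, $1/p\le V_n\le C$ and $\rho(K_n),\rho(B_n)\le C$.*

*(c) For $T>T_c$, $V_n\le C\exp(-c2^n)$.*

The proof occupies the rest of this section.

### A. Comparison of distributions

Let $\mathcal U$ be the class of symmetric laws with $P_X$ concave on $[0,\infty)$; an atom at $0$ is allowed. Write $X\preceq Y$ if $P_X\ge P_Y$. Throughout, $U$ is an independent uniform variable on $[-1,1]$. We use two classical facts [10].

**(U1)** $X\in\mathcal U$ if and only if $X=ZU$ in law for some $Z\ge0$. The class is closed under mixtures, weak limits and independent sums.

**(U2)** If $B\in\mathcal U$, then $\mathbb P(|z+B|\le x)$ is nonincreasing in $|z|$. Hence independent sums in $\mathcal U$ preserve $\preceq$.

For independent $X_1,\dots,X_r\in\mathcal U$ these give

$$U\max_l|X_l|\preceq\sum_lX_l,\qquad \rho\Big(\sum_lX_l\Big)\le\frac12\prod_l\mathbb E|X_l|^{-1/r}.\tag{3}$$

For the first relation, condition on the $Z_l$, use (U2) to discard all terms but one with the largest $Z_l$, and note that $Z_l\ge|X_l|$. The second follows because a maximum is at least the geometric mean.

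The next lemma, and the contraction constant $302/315$ behind Lemma 2, are due to Pei [9]. We give short proofs of the forms needed here.

**Lemma 1.** *If $X,Y\in\mathcal U$ are independent, then $g(X,Y)\in\mathcal U$. Consequently $\mathcal R$ maps $\mathcal U$ into itself and preserves $\preceq$.*

*Proof.* By (U1) we may take $X,Y$ uniform on $[-a,a]$ and $[-b,b]$. Put $t=\tanh|z|$, $t_a=\tanh a$ and $t_b=\tanh b$. The density of $g(X,Y)$ vanishes for $t\ge t_at_b$. Otherwise a change of variables gives

$$\frac{1-t^2}{2ab}\int_{t/t_b}^{t_a}\frac{v\,dv}{(1-v^2)(v^2-t^2)}=\frac1{4ab}\ln\frac{(t_a^2-t^2)(t_b^2-t^2)}{(1-t_a^2)(1-t_b^2)\,t^2},\tag{4}$$

which decreases in $t$. The last assertion follows from (U1), (U2) and the monotonicity of $g$. ∎

**Lemma 2.** *There are $\varepsilon_0,a_0>0$ such that, for $X\in\mathcal U$, $0\le\varepsilon\le\varepsilon_0$ and $a\ge a_0$,*

$$P_X(x)\le\varepsilon+\frac xa\ \ \forall x\quad\Longrightarrow\quad P_{\mathcal RX}(x)\le\frac\varepsilon2+0.97\,\frac xa\ \ \forall x.\tag{5}$$

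*In particular, $P_X(a_0)<\varepsilon_0$ implies $|\mathcal R^nX|\to\infty$ in probability.*

*Proof.* For $a=b$ the density (4), on its support, is

$$h_a(z)=\frac1{2a^2}\ln\frac{\cosh2a-\cosh2z}{\sinh2|z|}\le\frac{(a-|z|)_+}{a^2}-\frac{\ln(1-e^{-4|z|})}{2a^2}.$$

The last term is $O(a^{-2})$ in $L^1$ and in $L^2$. The triangular term is the density of a sum of two uniform variables of width $a$. Its twofold and fourfold convolutions have maxima $2/(3a)$ and $151/(315a)$. For large $a$ we therefore have $h_a^{*j}\le1/a$ for $j\ge2$, and $h_a^{*p}\le0.48/a$.

The hypothesis of (5) says that $X\succeq X^\circ$, where $X^\circ$ is $0$ with probability $\varepsilon$ and otherwise uniform on $[-a',a']$, with $a'=(1-\varepsilon)a$. Each branch of $\mathcal RX^\circ$ vanishes with probability at most $2\varepsilon$ and otherwise has density $h_{a'}$. Separate the cases in which at most one, between $2$ and $p-1$, or all $p$ branches are nonzero. Lemma 1 then gives

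$$P_{\mathcal RX}(x)\le p(2\varepsilon)^{p-1}+(4p\varepsilon+0.96)\,x/a'.$$

This proves (5) for small $\varepsilon_0$ and large $a_0$. Finally, $P_X(a_0)<\varepsilon_0$ implies $P_X(x)\le\varepsilon_0+x/a_0$ for all $x$, so (5) can be iterated. ∎

**Lemma 3.** *If $\sup_nP_{K_n}(\eta)\to0$ as $\eta\to0$, then $\rho(K_n)$ and $\rho(B_n)$ are bounded. If $|K_n|\to\infty$ in probability, then $\rho(K_n)\to0$.*

*Proof.* Let $G(\eta)=\sup_n\mathbb P(|\tanh K_n|\le\eta)$, and let $g_n$ be one branch of $\mathcal RK_n$. By (1), $\mathbb P(|\tanh g_n|\le\eta^2)\le2G(\eta)$. Now use (3), the inequality $\tanh(|U|x)\ge|U|\tanh x$, and the bounded density of $K_0$. They give

$$G(\eta^3)\le C_0\eta+16\,G(\eta)^4,\qquad0<\eta<1.\tag{6}$$

Thus $\tilde G(\eta)=\max(G(\eta),\eta^{1/4})$ satisfies $\tilde G(\eta^3)\le\tilde G(\eta)^3$ whenever $\tilde G(\eta)\le1/(C_0+16)$. By hypothesis this holds for small $\eta$, so $G(\eta)\le C\eta^\kappa$ for some $\kappa>0$. Substitution in (6) replaces $\kappa$ by $\min(1/3,4\kappa/3)$, and after finitely many substitutions $\kappa=1/3$.

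Hence $\mathbb E|g_n|^{-s}\le(\mathbb E|\tanh K_n|^{-s})^2$ is bounded for $s<1/3$, and (3) with $r=p$ bounds $\rho(K_n)$. This in turn bounds $\mathbb E|g_n|^{-s}$ for every $s<1$, and (3) with $r=p-1$ bounds $\rho(B_n)$.

Each $K_n$ is atomless, so the hypothesis holds when $|K_n|\to\infty$. In that case $|g_n|^{-1/p}$ tends to $0$ in probability and is bounded in $L^2$. Then (3) gives $\rho(K_{n+1})\to0$. ∎

### B. The three regimes

Define

$$\mathcal P=\{\beta:\ pV_n<1\text{ for some }n\},\qquad \mathcal S=\{\beta:\ P_{K_n}(a_0)<\varepsilon_0\text{ for some }n\}.$$

By (2), $V_{n+1}\le pV_n^2$, so the bound of Theorem 1(c) holds on $\mathcal P$. On $\mathcal S$, Lemmas 2 and 3 give $\rho(K_n)\to0$, and then (5) with $\varepsilon=0$ gives the bound of Theorem 1(a).

The two sets are therefore disjoint. They are nonempty (take $n=0$). They are open, since $K_n$ is atomless, continuous in $\beta$, and bounded in modulus by $\beta\sum|J_{ij}|$ over its block. By Lemma 1,

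$$\mathcal P=(0,\beta_1),\qquad \mathcal S=(\beta_2,\infty),\qquad 0<\beta_1\le\beta_2<\infty.$$

**Lemma 4.** *For $\beta\in[\beta_1,\beta_2]$ the bounds of Theorem 1(b) hold, and every weak limit of a subsequence of $(K_n)$ has support $\mathbb R$.*

*Proof.* The bound $V_n\ge1/p$ says that $\beta\notin\mathcal P$.

*A quantile bound.* Let $\varphi(u)=1-(1-u^2)^p$ and $u_*=1.6/p$. On $[u_*,0.4]$ we have $\varphi(u)\ge1-e^{-1.6u}>u$. On $[0.4,1)$ we have $1-\varphi(u)\le(1-u^2)^4\le0.83(1-u)$. So the iterates $\varphi^k(u_*)$ tend to $1$. By (2) and (3), for $0<\delta<1$,

$$\mathbb P(|K_n|>M)\ge u\quad\Longrightarrow\quad\mathbb P\big(|K_{n+1}|>\delta(M-1)\big)\ge(1-\delta)\varphi(u).$$

Choose $k$ with $\varphi^k(u_*)>1-\varepsilon_0$, then $\delta$ small, then $M$ large. If $\mathbb P(|K_n|>M)\ge u_*$ for some $n$, then $k$ applications give $P_{K_{n+k}}(a_0)<\varepsilon_0$, that is, $\beta\in\mathcal S$. Hence $\mathbb P(|K_n|>M)<u_*$ for all $n$.

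*The variance.* Independent uniform variables on $[-a,a]$ and $[-b,b]$ satisfy

$$\mathbb E\min(X^2,Y^2)=\int_0^\infty2x\,(1-x/a)_+(1-x/b)_+\,dx\le\frac{a^2+b^2}{12}.$$

For $X=ZU$, apply this when both inputs of a branch have $Z>z$, and use $\mathbb EZ^2=3\mathbb EX^2$. This gives

$$\mathbb E(\mathcal RX)^2\le pz^2+\tfrac p2\,\mathbb P(Z>z)\,\mathbb EX^2\qquad(z\ge0).\tag{7}$$

For $X=K_n$ we have $0.9\,\mathbb P(Z>10M)\le u_*$. Thus $V_{n+1}\le100pM^2+\frac89V_n$, and $V_n$ is bounded.

*The limit laws.* Let $X_0$ be a weak limit of $K_{n_j}$, with $n_j\to\infty$. After a diagonal extraction, $K_{n_j-k}\to X_{-k}$ for each $k$, and $X_{-k+1}=\mathcal RX_{-k}$. The squared branches are uniformly integrable, because $g(x,y)^2\le|xy|$ and $V_n\le C$. So the variances converge, and

$$1/p\le\mathbb EX_{-k}^2\le C.\tag{8}$$

The numbers $u_k=\mathbb P(X_{-k}\ne0)$ satisfy $u_0=\varphi^k(u_k)$. If $u_0<1$, then $u_k<u_*$ for all large $k$. Inequality (7) with $z=0$ would then give $\mathbb EX_{-k+1}^2\le0.8\,\mathbb EX_{-k}^2$ for all large $k$, contradicting (8). So no limit has an atom at $0$. By tightness the hypothesis of Lemma 3 holds, and the densities are bounded.

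Finally let $x_k=\operatorname{ess\,sup}|X_{-k}|$, which is at least $p^{-1/2}$ by (8). By (2),

$$x_{k-1}=p\,g(x_k,x_k)\ge p^{3/2}\tanh^2(p^{-1/2})\,x_k\ge1.5\,x_k.$$

Hence $x_0=\infty$, and unimodality gives full support. ∎

### C. Uniqueness of the critical temperature

It remains to show that $\beta_1=\beta_2$. By (2) and (U2),

$$\lambda\,\mathcal RX\preceq\mathcal R(\lambda X)\qquad(X\in\mathcal U,\ \lambda\ge1).\tag{9}$$

We shall show that the gain in (9) drives two flows exponentially apart. The gain is not uniform in the tails, so we allow an error there and prove that it contracts.

Suppose $\lambda_*=\beta_2/\beta_1>1$, and let $X_n,Y_n$ be the flows at $\beta_1,\beta_2$. By (9) and Lemma 1, $\lambda_*X_n\preceq Y_n$ for all $n$. By Lemma 4,

$$\Lambda=\sup_n\rho(X_n)\big/\inf_n\rho(Y_n)<\infty.$$

The next three estimates are uniform in $\lambda\in[\lambda_*,\Lambda]$.

**Tail errors contract.** There is $M\ge1$ such that for every $n$ and $\delta>0$, with $W=\lambda X_n$,

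$$P_{Y_n}\le P_W+\delta\mathbf 1_{(M,\infty)}\quad\Longrightarrow\quad P_{Y_{n+1}}(x)\le P_{\mathcal RW}(x)+\tfrac\delta2\min(x,1).\tag{10}$$

To see this, replace the $2p$ inputs $W$ by $Y_n$ one at a time. In one replacement, let $L$ be the other input of the same branch and $B$ the sum of the other branches. Then $B\in\mathcal U$, and $\rho(B)\le C$ by (3). The continuous function $\psi(k)=\mathbb P(|g(k,L)+B|\le x)$ is nonincreasing on $[0,\infty)$ by (U2). The replacement changes the probability by

$$\int_0^\infty(P_{Y_n}-P_W)(-d\psi)\le\delta\,[\psi(M)-\psi(\infty)]\le C\delta\min(x,1)\,d_{\rm TV}\big(g(M,L),L\big).$$

Fix $r,\eta>0$. For large $M$, the inverse of $g(M,\cdot)$ is at most $z+\eta$ for $z\in[0,r]$, and its slope is at least $1$. If $f$ is the density of $L$, the density of $g(M,L)$ is therefore at least $f(z+\eta)$ on $[0,r]$. This gives

$$d_{\rm TV}\le2\eta\rho(L)+\mathbb P(|L|>r).$$

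By Lemma 4 the right side can be made uniformly small, which proves (10). We now fix $M$.

**The gain is uniform on $[0,M]$.** There are $\delta>0$ and $n_0$ such that

$$P_{\mathcal R(\lambda X_n)}(x)\le P_{\lambda X_{n+1}}(x)-\delta x\qquad(0\le x\le M,\ n\ge n_0).\tag{11}$$

Replace $\lambda g(X_n,X_n')$ by $g(\lambda X_n,\lambda X_n')$ one branch at a time. By (U2) no replacement raises the probability. The first lowers it by $2x$ times

$$\mathbb E\big[\Phi(\lambda g(X_n,X_n'))-\Phi(g(\lambda X_n,\lambda X_n'))\big],\tag{12}$$

where $\Phi$ is the density of $\lambda B_n+xU$ and $B_n$ is taken at $\beta_1$. The integrand is nonnegative.

If (11) fails, (12) tends to zero along a sequence on which $n\to\infty$, $\lambda$ and $x$ converge, and $X_n\to X$ weakly. The laws with densities $\Phi$ then converge weakly to a law in $\mathcal U$ with a bounded density $\Phi_\infty$. Since these densities are monotone in $|z|$, they converge at every nonzero continuity point of $\Phi_\infty$, also along convergent arguments. Skorokhod's representation and Fatou's lemma give

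$$\Phi_\infty(\lambda g(X,X'))=\Phi_\infty(g(\lambda X,\lambda X'))\quad\text{almost surely}.$$

By (2) and continuity, every $z>0$ satisfies $\lambda g(y,y)<z<g(\lambda y,\lambda y)$ for some $y>0$. As $X$ has full support, the monotone function $\Phi_\infty$ is constant near every $z>0$. This is impossible for a probability density, and (11) follows.

**A small dilation costs little.** Concavity gives $P_{(1+\kappa)W}\ge P_W/(1+\kappa)$ for $W\in\mathcal U$. Since $\rho(X_n)$ is bounded, there is $\kappa>0$ with

$$P_{\lambda X_{n+1}}(x)\le P_{(1+\kappa)\lambda X_{n+1}}(x)+\tfrac\delta2\min(x,1).\tag{13}$$

**End of the proof.** Set $\lambda_n=\lambda_*(1+\kappa)^{n-n_0}$. We claim that for all $n\ge n_0$,

$$P_{Y_n}\le P_{\lambda_nX_n}+\delta\mathbf 1_{(M,\infty)}.\tag{14}$$

This holds at $n_0$. If it holds at $n$, letting $x\to0$ gives $\rho(Y_n)\le\rho(X_n)/\lambda_n$, so $\lambda_n\le\Lambda$. Then (9), (10), (11) and (13) apply and yield

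$$P_{Y_{n+1}}(x)-P_{\lambda_{n+1}X_{n+1}}(x)\le\delta\min(x,1)-\delta x\mathbf 1_{x\le M}\le\delta\mathbf 1_{x>M}.$$

Thus (14) holds for all $n\ge n_0$, and so does $\lambda_n\le\Lambda$. This contradicts $\lambda_n\to\infty$. Theorem 1 follows with $T_c=1/\beta_1=1/\beta_2$. ∎

## III. The local magnetization

### A. The recursion along nested blocks

As in [4], the *profile* consists of the sites $i=1,\dots,2^N-1$ of a fixed shortest path between the roots. Put $m_i=\langle\sigma_i\rangle$. We use the recursion of [3,4] along the chain of blocks containing $i$, the same chain as in [8,9]. The new ingredient is a multiplicative lower bound, Eq. (16).

Site $i$ has *height* $k$ if it is an odd multiple of $2^k$. It is then interior to blocks $\mathcal D_{k+1}\subset\dots\subset\mathcal D_N$ and is a middle site of $\mathcal D_{k+1}$. Let $K_k,L_k$ be the effective couplings joining it to the roots of $\mathcal D_{k+1}$. For $n>k$, let $K_n$ be the coupling of $\mathcal D_n$ and $L_n$ that of its partner in series. Then

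$$K_{n+1}=g(K_n,L_n)+B_n\qquad(n\ge k),$$

and $K_k$ and all the $L_n,B_n$ are independent.

For $k<n<N$, the block $\mathcal D_n$ shares its left or its right root with $\mathcal D_{n+1}$. Record this by a letter $e_n$. Sites of height $k$ correspond one-to-one to words $(e_{k+1},\dots,e_{N-1})$. We say there is a *turn* at $n$ if $n\le N-2$ and $e_n\ne e_{n+1}$, and write $\nu_i$ for the number of turns.

Let $r_n$ and $\bar r_n$ be the least and greatest modulus of the magnetization of $i$ in $\mathcal D_n$, over the four values of its root spins. Thus $r_N\le|m_i|\le\bar r_N$. Let $m_n^\pm$ be this magnetization when the shared root is $+1$ and the other root is $\pm1$.

Fix the shared root to $+1$ and the far root of $\mathcal D_{n+1}$ to $\mu=\pm1$. The other root of $\mathcal D_n$ then feels the field $h=K_n+\mu L_n$. So the magnetization of $i$ in $\mathcal D_{n+1}$ is

$$\frac{e^hm_n^++e^{-h}m_n^-}{2\cosh h}.\tag{15}$$

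Call level $n$ *mixed* if $m_n^+m_n^-<0$. There are two cases.

- If $n$ is not mixed, then $r_{n+1}\ge r_n$. Level $n+1$ is not mixed either, unless there is a turn at $n$.
- If $n$ is mixed, put $c_n=K_n+\frac12\ln|m_n^+/m_n^-|$. Then (15) equals $\operatorname{sgn}(m_n^+)\tanh(c_n+\mu L_n)$ times a convex combination of $|m_n^+|$ and $|m_n^-|$. Without a turn at $n$, level $n+1$ can be mixed only if $|c_n|<|L_n|$.

In both cases,

$$r_{n+1}\ge\xi_nr_n,\qquad \xi_n=\begin{cases}\tanh\big||c_n|-|L_n|\big|,&n\text{ mixed},\\1,&\text{otherwise}.\end{cases}\tag{16}$$

The initial value $r_{k+1}=\tanh\big||K_k|-|L_k|\big|$ has the same form.

Let $\mathcal F_n$ be generated by $K_k$, the $L_j$ with $j<n$, and the $B_j$ with $j<n-1$. Then $m_n^\pm$ and $c_n-B_{n-1}$ are $\mathcal F_n$-measurable, while $L_n$ and $B_{n-1}$ are independent of $\mathcal F_n$. For $0<s<1$, integration over $L_n$ gives

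$$\mathbb E[\xi_n^{-s}\mid\mathcal F_n]\le1+C_s\rho(K_n),\qquad C_s=2\int_{\mathbb R}\big(|\tanh y|^{-s}-1\big)dy<\infty.\tag{17}$$

The same bound, with $n=k$, holds for $\mathbb Er_{k+1}^{-s}$.

### B. Small magnetizations in the ordered phase

**Lemma 5.** *For $T<T_c$ and $0<s<1$, $\ \sup_{N,i}\mathbb E|m_i|^{-s}<\infty$.*

*Proof.* By (16) and (17), $\mathbb E|m_i|^{-s}\le\prod_{n\ge0}(1+C_s\rho(K_n))$. The product converges by Theorem 1(a). ∎

By Jensen's inequality, $\inf_{N,i}\mathbb Em_i^2>0$. So there is EA order at every $T<T_c$. The next lemma shows that the range $s<1$ cannot be enlarged.

**Lemma 6.** *At any temperature there is $c>0$ such that, for $0<\varepsilon\le1$, the indicators of $\{|m_i|\le\varepsilon\}$, $i$ odd, stochastically dominate independent Bernoulli variables of parameter $c\varepsilon$.*

*Proof.* Distinct odd sites lie in distinct blocks of level $1$. Condition on the effective couplings of all blocks of level $1$. This leaves the interiors of the blocks independent. It also determines the magnetizations $m,m'$ of the two neighbors of $i$. If $K,L$ are the two bonds at $i$, then

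$$m_i=\Psi(K,L)=\tfrac12(m+m')\tanh(K+L)+\tfrac12(m-m')\tanh(K-L).$$

If the block of $i$ has effective coupling $z_i$, the conditional density of $(K,L)$ is

$$f_{K_0}(K)\,f_{K_0}(L)\,f_{B_0}\big(z_i-g(K,L)\big)\big/f_{K_1}(z_i),$$

where $f_X$ denotes the density of $X$. These densities are symmetric and unimodal, and $f_{K_1}$ is bounded by (3). So for a small fixed $\eta$, the conditional density is bounded below when $|z_i|\le\eta$ and $K^2+L^2\le\eta^2$.

Whatever $m$ and $m'$ are, $\Psi$ is odd and $\sqrt2$-Lipschitz. It therefore has a zero on every circle about the origin. On each circle of radius in $[\eta/2,\eta]$, we have $|\Psi|\le\varepsilon$ along an arc of length at least $\min(\varepsilon,\pi\eta)$.

The events $\{|m_i|\le\varepsilon\}$ are thus conditionally independent, with probabilities at least $c\varepsilon\mathbf 1_{|z_i|\le\eta}$. Since the $z_i$ are independent and identically distributed, the lemma follows. ∎

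### C. The magnetization at the critical point

At $T_c$ the size of $m_i$ is governed by the number of turns.

**Lemma 7.** *At $T=T_c$ there are $s>0$ and numbers $\theta(q)<1$, $q>0$, tending to $0$ as $q\to\infty$, such that*

$$\mathbb E|m_i|^{2q}\le\theta(q)^{\nu_i/3},\qquad \mathbb E|m_i|^{-s}\le3\cdot2^{\nu_i}.\tag{18}$$

*Proof. First bound.* The magnetization of $i$ in $\mathcal D_n$ is a linear form in its two root spins. The moduli of the two coefficients sum to $\bar r_n$. By (15), $\bar r_n$ is nonincreasing in $n$.

If there is a turn at $n$, the roots of $\mathcal D_n$ are middle sites of $\mathcal D_{n+1}$ and $\mathcal D_{n+2}$. Their magnetizations in $\mathcal D_{n+2}$ have moduli at most $\tanh(|K_j|+|L_j|)$, with $j=n$ and $j=n+1$ respectively. Put $\Delta_j=|L_j|+|B_j|$, so that $|K_j|\le\Delta_{j-1}$ for $j>k$ by (2). At a turn, and at any temperature, we obtain

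$$\bar r_{n+2}\le\bar r_n\tanh(\Delta_{n-1}+\Delta_n+\Delta_{n+1}).\tag{19}$$

Some residue class modulo $3$ contains at least $\nu_i/3$ turns, and their factors in (19) are independent. This proves the first bound with

$$\theta(q)=\sup_n\mathbb E\tanh^{2q}(\Delta_{n-1}+\Delta_n+\Delta_{n+1}).$$

The $\Delta_n$ are tight by Theorem 1(b), which gives the stated properties of $\theta$.

*Second bound.* Suppose $n$ is mixed and there is no turn at $n$. By (U2),

$$\mathbb P(n+1\text{ mixed}\mid\mathcal F_n)\le\mathbb P(|B_{n-1}|\le|L_n|)\le1-\gamma,$$

with $\gamma\in(0,1)$ independent of $n$. Indeed, the density bound gives an $\eta>0$ with $\mathbb P(|B_{n-1}|>\eta)\ge\frac12$. The variance bound and the concavity of $P_{L_n}$ give $\mathbb P(|L_n|\le\eta)\ge c$.

By (17) with exponent $\frac12$ and Jensen's inequality, we can choose $s>0$ so that $\mathbb E[\xi_n^{-s}\mid\mathcal F_n]$ and $\mathbb Er_{k+1}^{-s}$ are at most $1+\gamma/2$. Let $w_n=2$ on mixed levels and $w_n=1$ otherwise, with $w_N=1$. Put $A_n=w_nr_n^{-s}$.

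If there is no turn at $n$ and $n$ is not mixed, then $A_{n+1}\le A_n$. If there is no turn and $n$ is mixed, then

$$\mathbb E[A_{n+1}\mid\mathcal F_n]\le r_n^{-s}\,\mathbb E\big[2(\xi_n^{-s}-1)+w_{n+1}\mid\mathcal F_n\big]\le r_n^{-s}(\gamma+2-\gamma)=A_n.$$

At a turn, $\mathbb E[A_{n+1}\mid\mathcal F_n]\le2A_n$ in both cases. Since $\mathbb EA_{k+1}\le3$ and $|m_i|^{-s}\le A_N$, the second bound follows. ∎

## IV. The multifractal spectra

Let $Q_i$ be the average of $m_i^2$ over $\ell$ independent samples. The values $\ell=1$ and $\ell=200$ were studied in [4]. We also allow $\ell=\infty$, meaning the true EA parameter $Q_i=\mathbb Em_i^2$. Define

$$\zeta_i=\frac{Q_i}{\sum_jQ_j},\qquad \Gamma_N(q)=\frac1N\log_2\sum_iQ_i^q,$$

$$\tau_N(q)=-\frac1N\log_2\sum_i\zeta_i^q=q\Gamma_N(1)-\Gamma_N(q).$$

The Chhabra–Jensen quantities [11] computed in [4] are $\alpha_N(q)=\tau_N'(q)$ and $F_N(q)=q\tau_N'(q)-\tau_N(q)$. Since $\tau_N$ is concave, its convergence on an open interval implies theirs wherever the limit is differentiable.

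Moments determine only the concave envelope of a spectrum, so we also count sites directly:

$$F(\alpha)=\lim_{\delta\to0}\lim_{N\to\infty}\frac1N\log_2\#\big\{i:\ 2^{-N(\alpha+\delta)}\le\zeta_i\le2^{-N(\alpha-\delta)}\big\}.$$

The almost sure statements below hold however the lattices of different sizes are coupled.

**Theorem 2.**

*(a) Let $T<T_c$ and $\ell<\infty$. Almost surely, for all real $q$,*

$$\lim_{N\to\infty}\tau_N(q)=\min\Big\{q-1,\ \Big(1+\frac2\ell\Big)q\Big\},\tag{20}$$

*and*

$$F(\alpha)=1-\frac\ell2(\alpha-1),\qquad1\le\alpha\le1+\frac2\ell.\tag{21}$$

*No exponent outside this interval occurs. For $\ell=\infty$, $\tau_N(q)\to q-1$ and the spectrum is the point $(1,1)$.*

*(b) Let $T=T_c$. There are $a\in(0,1)$ and $b(q)\in(0,1)$, with $b(q)\to0$ as $q\to\infty$, such that for every $\ell\le\infty$ and $q>0$, almost surely,*

$$\log_2(1+a^q)\le\liminf_N\Gamma_N(q)\le\limsup_N\Gamma_N(q)\le\log_2(1+b(q)).\tag{22}$$

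*Almost surely, every subsequence of $(\tau_N)$ has a further subsequence converging on $(0,\infty)$. Every such limit $\tau$ has infinitely many distinct slopes $\alpha=\tau'(q)$, each with $q\alpha-\tau(q)>0$.*

*(c) Let $T>T_c$. For every $\ell\le\infty$ and $q>0$, almost surely, $\tau_N(q)\to0$ and $(\alpha_N(q),F_N(q))\to(0,0)$.*

*Proof of (a).* Let $\mathcal N(y)=\#\{i:Q_i\le2^{-Ny}\}$. If $Q_i\le\varepsilon^2$, then $|m_i|\le\sqrt\ell\,\varepsilon$ in each sample. So Lemma 5 gives, for every $s\in(0,1)$,

$$\mathbb P(Q_i\le\varepsilon^2)\le C\varepsilon^{s\ell},\qquad \mathbb E\mathcal N(y)\le C\,2^{N(1-s\ell y/2)}.\tag{23}$$

By Lemma 6, $\mathcal N(y)$ dominates a binomial variable with $2^{N-1}$ trials and success probability $c^\ell2^{-N\ell y/2}$.

Apply Markov's inequality to (23), Chernoff's bound to the binomial, and the Borel–Cantelli lemma. Almost surely, for rational $y$ and then by monotonicity for all $y$,

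$$\mathcal N(y)=2^{N(1-\ell y/2)+o(N)}\quad(0\le y<2/\ell),\qquad \mathcal N(y)=0\ \text{ for large }N\quad(y>2/\ell).$$

The exponent strictly decreases in $y$. Hence for $y<2/\ell$ and any $y'>y$, the difference $\mathcal N(y)-\mathcal N(y')$ has the same exponent as $\mathcal N(y)$. Dividing the range of $y$ into short intervals gives

$$\Gamma_N(q)\to\max_{0\le y\le2/\ell}\big(1-\ell y/2-qy\big)=\max\{1,-2q/\ell\}.$$

In particular $\Gamma_N(1)\to1$, so $\alpha=1+y$. This proves (20) and (21). For $\ell=\infty$, Lemma 5 gives $c\le Q_i\le1$, and the claim follows.

*Proof of (b).* Put $b(q)=\max\{\theta(q),\theta(1)^q\}^{1/3}$. For finite $\ell$ we have $\mathbb EQ_i^q\le\ell\,\mathbb E|m_i|^{2q}$. So Lemma 7 gives $\mathbb EQ_i^q\le Cb(q)^{\nu_i}$ for every $\ell\le\infty$. Counting words by their turns,

$$\sum_ib(q)^{\nu_i}\le2N(1+b(q))^N.$$

Markov's inequality and Borel–Cantelli give the upper bound in (22).

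For the lower bound, Jensen's inequality and (18) give $\mathbb EQ_i^{-s/2}\le3\cdot2^{\nu_i}$. Fix $0<\varepsilon\le\frac12$, and let $H$ be the binary entropy in bits. The number of odd sites with $\lfloor\varepsilon N\rfloor$ turns is

$$2\binom{N-2}{\lfloor\varepsilon N\rfloor}=2^{NH(\varepsilon)+o(N)}.$$

Each of them has $\mathbb P(Q_i<2^{-4\varepsilon N/s})\le3\cdot2^{-\varepsilon N}$. By Markov and Borel–Cantelli, at least half of them have $Q_i\ge2^{-4\varepsilon N/s}$ for all large $N$. Thus

$$\liminf_N\Gamma_N(q)\ge H(\varepsilon)-4q\varepsilon/s.$$

The choices $a=2^{-4/s}$ and $\varepsilon=a^q/(1+a^q)$ give (22).

Now take the event on which (22) holds for all rational $q>0$. The $\Gamma_N$ are convex, nonincreasing and locally bounded, so they are precompact on $(0,\infty)$. Any limit $\Gamma$ is convex, takes values in $(0,1)$ and tends to $0$ at infinity. Its slope is therefore strictly negative everywhere and tends to $0$.

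Hence $\alpha=\Gamma(1)-\Gamma'(q)$ takes infinitely many values, which accumulate at $\alpha_{\min}=\Gamma(1)\in(0,1)$. Moreover $q\alpha-\tau(q)=\Gamma(q)-q\Gamma'(q)>0$.

*Proof of (c).* Label each site by the level $j$ of its last turn, or by its height if it has no turn. At most $2^{j+2}$ sites carry the label $j$. Use (19) in the first case and $|m_i|\le|K_j|+|L_j|$ in the second. Theorem 1(c) then gives $\mathbb Em_i^2\le C\exp(-c2^j)$. Since $\mathbb EQ_i^q\le(\mathbb Em_i^2)^{\min(q,1)}$, the expectation of $\sum_iQ_i^q$ is bounded in $N$. So $\limsup\Gamma_N(q)\le0$ almost surely.

The site next to a root has $m_1=\tanh(K+h)$, where $K$ is its bond to the fixed root and the field $h$ from the rest of the lattice is independent of $K$. As $K$ has a bounded density, $\mathbb EQ_1^{-1/4}\le\mathbb E|m_1|^{-1/2}\le C$. So $\liminf\Gamma_N(q)\ge0$ almost surely. Thus $\tau_N\to0$ on $(0,\infty)$, and concavity gives the rest. ∎

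Four remarks relate these results to the numerical study [4].

*Finite size.* Below $T_c$, the point $(\alpha_N(q),F_N(q))$ tends to $(1,1)$ for $q>-\ell/2$ and to $(1+2/\ell,0)$ for $q<-\ell/2$. Any curvature of the spectrum seen at finite $N$, and any exponent $\alpha<1$, disappears as $N\to\infty$. For Gaussian couplings in $d=3$, the computer-assisted result of [9] places every $T\le6/7$ in case (a). This includes the three temperatures $0.7$, $0.8$ and $0.9$ times $0.88$ used in [4].

*Averaging.* Averaging the spectra of $200$ separate samples leaves the limit $(3-\alpha)/2$ unchanged. Averaging their profiles first shrinks its support to $[1,1.01]$.

*Resampling.* Theorem 2 concerns the true Gibbs measure, whereas [4] drew the couplings of different levels independently from the renormalized laws. Part (a) holds for that scheme too. Lemma 5 needs only that $L_n$ be independent of $(m_n^\pm,K_n)$. In Lemma 6, the pairs $(K,L)$ are then independent of one another and of all the neighboring magnetizations.

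*Bimodal couplings.* These have no density and are not covered. For $p=4$ a coupling of level $1$ vanishes with probability $3/8$, so a site of height $1$ has $m_i=0$ with probability at least $9/64$. The negative moments of a single profile then diverge at every temperature unless such sites are discarded.

## V. Conclusions

For bounded symmetric unimodal coupling densities of finite variance, the spin glass on a diamond lattice with $d\ge3$ has a single critical temperature, with EA order at every lower temperature. In the whole ordered phase the spectrum of one sample is exactly $F(\alpha)=(3-\alpha)/2$ on $[1,3]$. This establishes there the universality proposed in [4] for the Gaussian, Uniform and Exponential distributions.

The width of this spectrum does not signal a critical phase. It arises because a local magnetization falls within $\varepsilon$ of zero with probability $\varepsilon^{1+o(1)}$, and it vanishes under the full disorder average. Infinitely many exponents are needed for the positive moments only at $T_c$, which parallels the ferromagnet [3]. Above $T_c$ these moments give the single point $(0,0)$ anticipated in [4].

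Two problems remain open. At $T_c$ we have bounded the spectrum and proved that every subsequential limit is multifractal, but we have not shown that the limit is unique or independent of the initial distribution. For bimodal couplings, we have determined neither the sharpness of the transition nor the spectrum of the sites with nonzero magnetization.
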